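\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\unt}{\underline{\theta}}
\newcommand{\ovt}{\overline{\theta}}

\title{A Short Proof of the Coexistence of\\
Centralized and Decentralized Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I give a short proof of Idem's coexistence theorem. A profit-maximizing
marketplace faces a search market in which a partner is found with
probability $p$. In equilibrium it serves the same extreme types as it would
serve alone, leaves the other types to search, and keeps the fraction
$1-p/2$ of its monopoly profit. The proof bounds the bid-ask spread of every
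deterministic mechanism by the triangle inequality. The case of equality in
this bound determines who trades where, and at what prices. The argument
needs no envelope formula, no Kuhn--Tucker conditions, and no assumption on
the set of agents who search. Regularity of the distribution is used only to
identify the cutoffs.
\end{abstract}

\section{Introduction}

The customers of a used-car dealer can place their own advertisements, and
the members of an exchange can trade over the counter. An intermediary must
therefore pay its customers for giving up private trade. The size of this
payment is not known in advance. The value of searching depends on who else
searches, and that depends on whom the intermediary has attracted.

\citet{idem} solves this problem in a model with a continuum of traders,
random matching, and Nash bargaining. In his equilibrium the lowest and the
highest valuations use the marketplace, and the intermediate ones search. The
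cutoffs equate virtual cost with virtual value and do not depend on the
matching probability $p$. The profit is $1-p/2$ times the monopoly profit,
whatever the distribution of valuations.

The original proof first assumes that the searchers form an interval. It
derives the transfers from the envelope formula, rewrites the profit as
virtual surplus less compensations, and differentiates to show that
feasibility binds. It then removes the assumption by classifying the ways in
which the payoffs from the two markets can cross, and by studying a program
with four cutoffs and seven multipliers. Further arguments rule out
equilibria with a single active market.

In this paper, I show that one inequality does most of this work. Let $X$ be
the valuation of a random searcher. A seller with valuation $x$ and a buyer
with valuation $y$ would together obtain
\[
\frac p2\,\mathbb E\bigl[\,|x-X|+|y-X|\,\bigr]\ \ge\ \frac p2\,(y-x)
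\]
by searching, regardless of the distribution of $X$. So the marketplace keeps
at most the fraction $1-p/2$ of their gains from trade. Applied to the
marginal seller and the marginal buyer, this bounds the profit of every
mechanism. The bound is tight only when the marketplace serves the monopoly
customers and nobody else. It remains to exhibit one mechanism that attains
the bound in all of its equilibria, and a fixed commission does so.

The result is Theorem~\ref{thm:main} below. It contains the main existence
theorem of \citet[Theorem 3.1]{idem}, together with his results on profit
(Theorem 3.2), thickness (Corollary 3.1), the interval structure (Theorem
3.3), and uniqueness (Proposition 3.4). None of his results is used in the
proof. I do not revisit his welfare comparisons or his extensions to double
auctions and multiple designers.

Section 2 sets up the marketplace on its own. Section 3 adds the search
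market and states the results. Their proofs are in the Appendix.

\subsection{Literature Review}

The model, the theorem, and the equilibrium prices are due to \citet{idem},
and I know of no other proof of his theorem. The closest antecedent of my
argument is also his. In his Appendices A.4 and A.13, he adds the payoffs of
a seller and a buyer at the two ends of an interval of searchers, so that the
mean valuation of the searchers cancels. My contribution is to use this sum
as an inequality that holds before anything is known about who searches, and
to read the equilibrium off the case of equality.

The sorting pattern is older. \citet{gehrig} studies an intermediary who
posts bid and ask prices next to a random matching market, and finds that the
traders with large gains from trade go to the intermediary. See also
\citet{spulber}, and \citet{ln} on an intermediary's incentive to deter a
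bilateral exchange.

I borrow three standard ideas. Treating mechanism design as the choice of a
quantity follows \citet{bulow}. Treating a deterministic mechanism as a list
of prices is the taxation principle \citep{rochet}. Letting prices respond to
participation, so as to prevent a coordination failure, is the idea behind
the insulating tariffs of \citet{weyl}; it goes back to \citet{dybvig}.

\section{Single Market}

\subsection{Setup}

There is a unit mass of agents. Each owns one unit of an indivisible good and
has use for at most two. An agent's valuation per unit, $\theta$, is private.
Its distribution $F$ is continuous with support $[0,1]$, so $Q=F^{-1}$ is
continuous and strictly increasing. An \emph{outcome} for an agent is a net
trade $q\in\{-1,0,1\}$ and a payment $t\in\mathbb R$. It gives him the payoff
$\theta q-t$. He can always stay out and get the outcome $(0,0)$.

As in \citet{idem}, mechanisms are deterministic and anonymous, and may
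depend on who joins them. That is, a participant's outcome is determined by
his own report and by the measure describing all reports. One agent cannot
change this measure, so he can get the outcome of any participant by copying
that participant's report. Feasibility requires the mass of buyers to be at
most the mass of sellers. The designer maximizes the profit
$\Pi=\int t\,dF$. Let $\Pi^M$ be her maximal profit when there is no other
market.

Strategies and mechanisms are measurable. I identify strategy profiles that
differ on a set of mass zero.

\subsection{Analysis}\label{sec:analysis}

Posting the bid $Q(k)$ and the ask $Q(1-k)$ brings in a mass $k$ of sellers
and a mass $k$ of buyers. The profit is
\[
R(k)=k\,\bigl[Q(1-k)-Q(k)\bigr],\qquad 0\le k\le \tfrac12 .
\]
The function $R$ is continuous, zero at both endpoints, and positive between
them. So it has a maximum $R^*>0$, and every maximizer lies in
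$(0,\frac12)$. Clearly $\Pi^M\ge R^*$. Equality will be proved along with the
main theorem.

Call $F$ \emph{regular} if it has a positive derivative $f$ on $(0,1)$ and
the virtual cost and virtual value,
\[
\mathcal C(\theta)=\theta+\frac{F(\theta)}{f(\theta)},\qquad
\mathcal V(\theta)=\theta-\frac{1-F(\theta)}{f(\theta)},
\]
are nondecreasing. In that case $Q'(k)=1/f(Q(k))$, and the product rule gives
\begin{equation}\label{eq:foc}
R'(k)=\mathcal V\bigl(Q(1-k)\bigr)-\mathcal C\bigl(Q(k)\bigr),
\qquad 0<k<\tfrac12 .
\end{equation}

\section{Decentralized Market}

Now the agents may also search. The designer first announces a mechanism.
Each agent then joins it with some report, searches, or stays out. Finally,
trade takes place in both markets.

\subsection{Payoffs from Search}

With probability $p\in[0,1]$, a searcher meets a random other searcher, and
the two split their gains from trade equally. Write $\alpha=p/2$. If the
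searchers have positive mass and $X$ is the valuation of a random searcher,
the payoff from search is
\begin{equation}\label{eq:search}
u^d(\theta)=\alpha\,\mathbb E|\theta-X| .
\end{equation}
A market whose participants have mass zero is \emph{empty}, and an agent who
enters it alone gets nothing. Two agents $x,y$ who enter an empty search
market together get $\alpha|x-y|$ each. Two agents who enter an empty
marketplace together can trade with each other under its rules. In a market
that is not empty, each member of an entering pair gets what he would get
alone.

Given a mechanism, a profile of choices is a \emph{continuation equilibrium}
if
\begin{itemize}
\item[(E1)] no agent gains by changing his own choice, and
\item[(E2)] no two agents both gain by moving together to another market.
\end{itemize}
An \emph{equilibrium} is a subgame perfect equilibrium of the whole game that
satisfies (E2), which is the solution concept of \citet{idem}. As subgame
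perfection presupposes, the designer chooses among mechanisms that have a
continuation equilibrium. When $p=0$, searching is the same as receiving
$(0,0)$, and I count all agents with this outcome as searchers.

The next lemma is all that the profit bound requires from the search market.

\begin{lemma}\label{lem:pair}
Let $u$ denote the payoffs in a continuation equilibrium of any mechanism.
\begin{itemize}
\item[(a)] If agents with valuations $x$ and $y$ do not search, then
$u(x)+u(y)\ge\alpha|x-y|$.
\item[(b)] The agents who do not search and receive $(0,0)$ have mass zero.
\end{itemize}
\end{lemma}

See Appendix~\ref{app:pair} for the proof. The lemma includes the case in
which nobody searches, so that case will need no separate treatment.

\subsection{An Obedience Principle}

For $0\le k<\frac12$, let $P_k$ be the profile in which the lowest mass $k$
of agents sell in the marketplace, the highest mass $k$ buy there, and the
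rest search. Let
\[
m(k)=\mathbb E\bigl[\theta\mid Q(k)<\theta<Q(1-k)\bigr]
\]
be the mean valuation of its searchers. By \eqref{eq:search}, under $P_k$ we
have
\begin{equation}\label{eq:ends}
u^d\bigl(Q(k)\bigr)=\alpha\bigl[m(k)-Q(k)\bigr],\qquad
u^d\bigl(Q(1-k)\bigr)=\alpha\bigl[Q(1-k)-m(k)\bigr].
\end{equation}

Fix a target volume $\kappa\in(0,\frac12)$, and put $\unt=Q(\kappa)$ and
$\ovt=Q(1-\kappa)$. In the mechanism $M_\kappa$, each participant places a
sell order or a buy order. If the two kinds of orders have the same mass $k$,
and $k\le\kappa$, they are executed at the prices
\begin{equation}\label{eq:prices}
p_s(k)=(1-\alpha)\unt+\alpha m(k),\qquad
p_b(k)=(1-\alpha)\ovt+\alpha m(k).
\end{equation}
Otherwise the marketplace closes, and every participant receives
$(0,0)$.\footnote{To run $M_\kappa$ as a direct mechanism, read a reported
valuation below $p_s(\kappa)$ as a sell order, one above $p_b(\kappa)$ as a
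buy order, and any other as staying out. Closing an unbalanced marketplace is
a device from \citet{idem}.} The commission
$p_b(k)-p_s(k)=(1-\alpha)(\ovt-\unt)$ is positive and does not depend on $k$.
In particular, the mechanism never runs a deficit.

\begin{proposition}\label{prop:obey}
The unique continuation equilibrium of $M_\kappa$ is $P_\kappa$. Its profit
is $(1-\alpha)R(\kappa)$.
\end{proposition}

See Appendix~\ref{app:obey} for the proof. The term $\alpha m(k)$ in the
prices cancels the same term in \eqref{eq:ends}. The marginal seller's gain
from joining is then proportional to his distance from $\unt$, and likewise
for the marginal buyer. So entry stops exactly at the target.

\subsection{Designing the Mechanism}

No other mechanism does better than the best $M_\kappa$.

\begin{proposition}\label{prop:bound}
In every continuation equilibrium of every mechanism,
$\Pi\le(1-\alpha)R^*$. If equality holds, then for some maximizer $\kappa$ of
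$R$, the profile is $P_\kappa$ and the marketplace trades at the same prices
as $M_\kappa$ does under $P_\kappa$.
\end{proposition}

See Appendix~\ref{app:bound} for the proof. Lemma~\ref{lem:pair} limits the
spread to $1-\alpha$ times the gap between the lowest buyer and the highest
seller. At a given volume, this gap is widest when the marketplace serves the
two tails. Paying other agents to leave the search market is costly and does
not relax the limit.

\subsection{Existence and Uniqueness of the Equilibrium}

The two propositions give the main result. Following \citet{idem}, the
\emph{compensations} are the payoffs of the two cutoff types, weighted by the
masses of sellers and buyers.

\begin{theorem}\label{thm:main}
For every $p\in[0,1]$, an equilibrium exists. The equilibrium outcomes are
exactly the following, one for each maximizer $\kappa$ of $R$. The cutoffs
$\unt=Q(\kappa)$ and $\ovt=Q(1-\kappa)$ do not depend on $p$.
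\begin{enumerate}
\item The types in $[0,\unt]$ sell in the marketplace at the price
$p_s(\kappa)$, the types in $[\ovt,1]$ buy there at the price $p_b(\kappa)$,
and the types in $(\unt,\ovt)$ search. Both markets have positive mass, and
$F(\unt)=1-F(\ovt)$.
\item The profit is $(1-\frac p2)\Pi^M$, and the compensations are
$\frac p2\Pi^M$. The same sellers and buyers are optimal for a marketplace
that operates alone.
\end{enumerate}
If $F$ is regular, then $\mathcal C(\unt)=\mathcal V(\ovt)$. If moreover
$\mathcal C$ or $\mathcal V$ is strictly increasing, the equilibrium outcome
is unique.
\end{theorem}

See Appendix~\ref{app:main} for the proof. It applies unchanged when the
designer is confined to any class of mechanisms that contains the $M_\kappa$.
In particular, it covers the \emph{simple equilibria} of \citet{idem}, in
which the searchers are required to form an interval.

The following two remarks are not needed for the proof.

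\begin{remark}
The theorem does not depend on the details of (E2). Suppose that deviating
pairs may make side payments. This only strengthens (E2), and $P_\kappa$
still satisfies it, since neither member of a pair can gain. Suppose instead
that deviations count only when a positive measure of pairs can gain. The
proofs use deviations by pairs twice. Both times the gains are strict and
continuous in the valuations, so a positive measure of pairs can gain.
\end{remark}

\begin{remark}
On the equilibrium path, the prices \eqref{eq:prices} are those of
\citet[Proposition A.1]{idem}. He keeps them fixed off the path, and rules
out the profile in which everybody searches by comparing the \emph{sum} of
two deviators' payoffs. This suffices when side payments are allowed. Without
them, fixed prices can fail. Take $p=1$ and
$F(\theta)=101\theta/(1+100\theta)$. This distribution is regular, with
$\mathcal C(\theta)=2\theta+100\theta^2$ and
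$\mathcal V(\theta)=(100\theta^2+2\theta-1)/101$. Numerically,
$\kappa\approx0.082$ and $p_s(\kappa)\approx0.009$. When everybody searches,
$u^d(0)\approx0.018$, so not even the lowest type wants to sell at
$p_s(\kappa)$. This is why the prices in \eqref{eq:prices} move with $m(k)$.
\end{remark}

\begin{thebibliography}{}

\bibitem[Bulow and Roberts(1989)]{bulow}
Bulow, J. and Roberts, J. (1989).
\newblock The simple economics of optimal auctions.
\newblock {\em Journal of Political Economy}, 97(5):1060--1090.

\bibitem[Dybvig and Spatt(1983)]{dybvig}
Dybvig, P.~H. and Spatt, C.~S. (1983).
\newblock Adoption externalities as public goods.
\newblock {\em Journal of Public Economics}, 20(2):231--247.

\bibitem[Gehrig(1993)]{gehrig}
Gehrig, T. (1993).
\newblock Intermediation in search markets.
\newblock {\em Journal of Economics \& Management Strategy}, 2(1):97--120.

\bibitem[Idem(2021)]{idem}
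Idem, B. (2021).
\newblock Coexistence of centralized and decentralized markets.
\newblock arXiv:2111.12767.

\bibitem[Loertscher and Niedermayer(2020)]{ln}
Loertscher, S. and Niedermayer, A. (2020).
\newblock Entry-deterring agency.
\newblock {\em Games and Economic Behavior}, 119:172--188.

\bibitem[Rochet(1985)]{rochet}
Rochet, J.-C. (1985).
\newblock The taxation principle and multi-time Hamilton--Jacobi equations.
\newblock {\em Journal of Mathematical Economics}, 14(2):113--128.

\bibitem[Spulber(1999)]{spulber}
Spulber, D.~F. (1999).
\newblock {\em Market Microstructure: Intermediaries and the Theory of the
Firm}.
\newblock Cambridge University Press.

\bibitem[Weyl(2010)]{weyl}
Weyl, E.~G. (2010).
\newblock A price theory of multi-sided platforms.
\newblock {\em American Economic Review}, 100(4):1642--1672.

\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Payoffs from Search}\label{app:pair}

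\begin{proof}[Proof of Lemma~\ref{lem:pair}]
(a) If the searchers have positive mass, then (E1) and the triangle
inequality give
\[
u(x)+u(y)\ \ge\ \alpha\,\mathbb E\bigl[\,|x-X|+|y-X|\,\bigr]\ \ge\
\alpha|x-y| .
\]
If the search market is empty, then by (E2) one of $u(x),u(y)$ is at least
$\alpha|x-y|$. The other is nonnegative, because an agent can stay out.

(b) If $p>0$, then by (a) any two such agents have the same valuation, and
$F$ has no atoms. If $p=0$, there are no such agents, by convention.
\end{proof}

\subsection{Proof of the Obedience Principle}\label{app:obey}

\begin{proof}[Proof of Proposition~\ref{prop:obey}]
Consider a profile in which the marketplace is open with volume $k\le\kappa$
and the searchers have positive mass. Relative to searching, the gains from
an executed sell order and an executed buy order are
\[
g_s(\theta)=p_s(k)-\theta-u^d(\theta),\qquad
g_b(\theta)=\theta-p_b(k)-u^d(\theta).
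\]
By \eqref{eq:search}, $u^d$ is nonnegative and Lipschitz with constant
$\alpha<1$. So $g_s$ is continuous and strictly decreasing, $g_b$ is
continuous and strictly increasing, and $g_s+g_b<0$. If the profile is $P_k$,
then \eqref{eq:ends} and \eqref{eq:prices} give
\begin{equation}\label{eq:gain}
g_s\bigl(Q(k)\bigr)=(1-\alpha)\bigl[\unt-Q(k)\bigr],\qquad
g_b\bigl(Q(1-k)\bigr)=(1-\alpha)\bigl[Q(1-k)-\ovt\bigr].
\end{equation}

\emph{Existence.} Under $P_\kappa$, \eqref{eq:gain} says that
$g_s(\unt)=g_b(\ovt)=0$. By monotonicity, every agent's choice is optimal, so
(E1) holds. Neither market is empty, so (E2) follows from (E1). The profit is
$\kappa(1-\alpha)(\ovt-\unt)=(1-\alpha)R(\kappa)$.

\emph{Uniqueness.} Take any continuation equilibrium. The marketplace closes
only if it has a positive mass of participants, who then receive $(0,0)$. By
Lemma~\ref{lem:pair}(b), it is therefore open, with some volume $k\le\kappa$,
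and almost all other agents search. If $k=0$, the profile is $P_0$. If $k>0$,
then by (E1) and $g_s+g_b<0$, an agent sells if $g_s>0$ and only if
$g_s\ge0$. The sellers thus form a lower interval, and in the same way the
buyers form an upper interval. So the profile is $P_k$ in both cases.

If $k<\kappa$, both expressions in \eqref{eq:gain} are positive. Then a
searcher just above $Q(k)$ and a searcher just below $Q(1-k)$ both gain by
joining together, one to sell and one to buy. This contradicts (E2), so
$k=\kappa$.
\end{proof}

\subsection{Unrestricted Mechanisms}\label{app:bound}

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
Divide the agents who do not search into the sellers $S$, the buyers $B$, and
the non-traders $N$. Let $k$ be the mass of $B$. Payoffs are nonnegative, so
$t\le0$ on $S\cup N$. If $k=0$, then $\Pi\le0<(1-\alpha)R^*$.

Suppose that $k>0$. By feasibility, $S$ has mass at least $k$. Hence
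\[
k\le\tfrac12,\qquad \sup S\ge Q(k),\qquad \inf B\le Q(1-k).
\]
Since reports can be copied, all sellers receive the same price $s\ge0$, and
all buyers pay the same price $b$. For $x\in S$ and $y\in B$,
Lemma~\ref{lem:pair}(a) gives $(s-x)+(y-b)\ge\alpha(y-x)$, that is,
\[
b-s\le(1-\alpha)(y-x).
\]
Taking the infimum over $x$ and $y$, we obtain
\begin{equation}\label{eq:chain}
\begin{aligned}
\Pi\ \le\ k(b-s)+\int_N t\,dF
&\ \le\ (1-\alpha)\,k\,(\inf B-\sup S)\\
&\ \le\ (1-\alpha)R(k)\ \le\ (1-\alpha)R^* .
\end{aligned}
\end{equation}

Now suppose that all four inequalities in \eqref{eq:chain} are equalities.
The fourth says that $k$ maximizes $R$. The third says that $\sup S=Q(k)$ and
$\inf B=Q(1-k)$. Since $S$ and $B$ each have mass at least $k$, they are the
two tails of mass $k$. The second implies that $t=0$ almost everywhere on
$N$, so $N$ has mass zero by Lemma~\ref{lem:pair}(b). Thus the profile is
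$P_k$.

The second equality also gives $b-s=(1-\alpha)[Q(1-k)-Q(k)]$. Traders
arbitrarily close to the cutoffs do not prefer to search, so \eqref{eq:ends}
yields
\[
s\ge(1-\alpha)Q(k)+\alpha m(k),\qquad
b\le(1-\alpha)Q(1-k)+\alpha m(k).
\]
Given the value of $b-s$, both hold with equality. These are the prices
\eqref{eq:prices} with $\kappa=k$.
\end{proof}

\subsection{Existence and Uniqueness of the Equilibrium}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\kappa$ maximize $R$. By Proposition~\ref{prop:obey}, announcing
$M_\kappa$ leads to $P_\kappa$ and guarantees the profit $(1-\alpha)R^*$. By
Proposition~\ref{prop:bound}, no announcement yields more, whichever
continuation equilibrium follows it. So there is an equilibrium in which
$M_\kappa$ is announced. Conversely, in any equilibrium the designer earns at
least what she can guarantee. Equality then holds in
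Proposition~\ref{prop:bound}, and the outcome is the one in part 1 for some
maximizer $\kappa$. Both markets have positive mass because
$0<\kappa<\frac12$.

When there is no search market, Lemma~\ref{lem:pair}(a) holds with
$\alpha=0$, because payoffs are nonnegative. Then \eqref{eq:chain} gives
$\Pi^M\le R^*$. Hence $\Pi^M=R^*$, and by Section~\ref{sec:analysis} this
profit is attained by serving $[0,\unt]$ and $[\ovt,1]$. The equilibrium
profit is therefore $(1-\alpha)\Pi^M$. By \eqref{eq:ends}, the compensations
are
\[
\kappa\,u^d(\unt)+\kappa\,u^d(\ovt)=\alpha\kappa(\ovt-\unt)=\alpha\Pi^M .
\]
This proves part 2.

Finally, let $F$ be regular. The maximizer $\kappa$ is interior, so
$R'(\kappa)=0$, and \eqref{eq:foc} gives
$\mathcal C(\unt)=\mathcal V(\ovt)$. If $\mathcal C$ or $\mathcal V$ is
strictly increasing, then $R'$ is strictly decreasing, and $\kappa$ is
unique.
\end{proof}

\end{document}
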